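\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,enumitem,amsmath,amssymb,amsthm,booktabs}
\usepackage[round,comma]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\La}{\Lambda}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{\textnormal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{Which risk measures are elicitable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
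We study the elicitability of risk measures, by which we mean arbitrary law-invariant functionals that are monotone and preserve constants. Our main theorem states that a lower semicontinuous scoring function has a monotone minimiser if and only if it is submodular. This identifies all risk measures that such scores elicit, with no assumption of cash additivity, convexity, continuity or uniqueness of the minimiser. The class is strictly larger than that of the solutions of monotone estimating equations, and we show that the latter are exactly its members whose minimisers form intervals. For risk measures with the betweenness property, we prove that elicitability by a completely arbitrary score is equivalent to continuity at point masses. It follows, without regularity conditions of any kind, that a monetary risk measure is elicitable if and only if it lies between the left and right versions of a shortfall risk measure. Finally, a Lambda-quantile with a right lower semicontinuous parameter $\La\colon\R\to(0,1)$ is elicitable if and only if $\La$ is decreasing.

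\smallskip
\noindent{\em JEL Classification:} C44 $\cdot$ D81 $\cdot$ G32

\noindent{\em Mathematics Subject Classification (MSC2020):} 91G70 $\cdot$ 62C05 $\cdot$ 60E15

\noindent{\em Keywords:} elicitability $\cdot$ submodularity $\cdot$ CxLS $\cdot$ Lambda-quantiles $\cdot$ shortfall risk measures
\end{abstract}

\maketitle

\section{Introduction}

A functional $\rho$ of probability distributions is elicitable if it minimises an expected score, that is, if
\[
\rho(F)\in\argmin_{x\in\R}\int_\R S(x,y)\,dF(y)
\]
for a scoring function $S$ that does not depend on $F$. Regression methods and comparisons of competing forecasts rest on this property; see \cite{G11}. The standard necessary condition, due to \cite{O85}, is the convexity of the level sets under mixtures (CxLS). Since Expected Shortfall fails it, a basic question in the theory of risk measures has been to find out which of them are elicitable.

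The difficulty is already visible for the Lambda-quantiles of \cite{FMP14},
\[
Q_\La^-(F)=\inf\{x\in\R\mid F(x)\ge\La(x)\},\qquad Q_\La^+(F)=\inf\{x\in\R\mid F(x)>\La(x)\},
\]
when the parameter takes only two values:
\begin{equation}\label{eq:two}
\La=\tfrac13\ind_{(-\infty,0)}+\tfrac23\ind_{[0,\infty)}.
\end{equation}
Here $Q_\La^-$ has the CxLS property, and the natural candidate for a score is
\begin{equation}\label{eq:SLa}
S_\La(x,y)=\int_x^y\big(\La(t)-\ind_{\{y\le t\}}\big)\,dt .
\end{equation}
We will see that neither this nor any other score elicits $Q_\La^-$. On the other hand, the smallest minimiser of the expected value of $S_\La$ is an elicitable risk measure, and it does not solve any monotone estimating equation. Thus the CxLS property gives too large a class, and estimating equations give too small a class.

Earlier answers concern special families. \cite{W06} showed, under a closedness and a non-degeneracy condition, that monetary risk measures with convex acceptance and rejection sets of distributions are shortfall risk measures. \cite{BB15} carried this over to elicitability under regularity assumptions on the score, and \cite{DBBZ16} settled the convex case. Coherent risk measures are treated in \cite{Z16}, distortion risk measures in \cite{KP16} and \cite{WZ15}, and constructions of elicitable risk measures are given in \cite{IMPP25}. The necessity results in this line all rely on cash additivity, which Lambda-quantiles lack. For the latter, \cite{BPR17} and \cite{BL26} prove elicitability on the distributions that cross $\La$ once. \cite{BL26} also describe when the CxLS property holds, which leaves elicitability on the full domain undecided for a wide range of non-monotone $\La$.

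A second line of work dispenses with monotonicity and assumes continuity instead. \cite{LPS08} and \cite{SPWZ14} prove that the CxLS property is sufficient for continuous, nowhere locally constant functionals, on finite outcome spaces and on dominated classes respectively. Related representations by estimating equations are due to \cite{D86} for preferences and to \cite{BP24a} for estimators. In these results the level sets are sections of hyperplanes, and the expected score has a single valley. The example above is of a different nature.

Our contributions are the following. First, we characterise the lower semicontinuous scores that elicit a risk measure: they are exactly the \emph{submodular} ones (Theorem~\ref{thm:main}). Sufficiency is the theorem of \cite{T78}, and our result is its converse. The converses we know of either let the feasible set vary, as in \cite{MS94}, or work with smooth payoffs and first-order conditions, as in \cite{OS93}; see also \cite{A02}. In our setting the feasible set is fixed, and the expected score may have jumps and infinitely many local minima. All that is known is the direction in which one global minimiser moves. For continuous scores the theorem yields an explicit parametrisation by two measures on the set of compact intervals (Corollary~\ref{cor:kappa}).

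Second, we locate the solutions of monotone estimating equations within this class, and we give an intrinsic test for elicitability under the betweenness property (Theorems~\ref{thm:between} and~\ref{thm:osband}). The construction of the estimating equation follows the separation arguments of the authors just cited. The new part is the necessity of the test for scores that have no regularity in the forecast.

Third, we solve the monetary case, and more generally the cash-subadditive case, with no regularity condition on the risk measure or on the score (Theorem~\ref{thm:monetary}). A fixed point argument takes the place of the usual compactness.

Fourth, we determine exactly which Lambda-quantiles are elicitable, again allowing arbitrary scores (Theorem~\ref{thm:Lambda}).

Section~\ref{sec:prelim} collects the properties shared by all elicitable risk measures. Sections~\ref{sec:sub} to~\ref{sec:La} treat the four topics in the order above. Section~\ref{sec:concl} lists what remains open, and Table~\ref{tab} summarises the results.

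\section{Preliminaries and first consequences of elicitability}\label{sec:prelim}

Let $\M_c$ be the set of compactly supported distributions on $\R$, which we identify with their distribution functions. We write $F\preceq G$ if $F\ge G$ pointwise. Monotonicity of functions is understood in the weak sense, and lsc stands for lower semicontinuous.

\begin{definition}[Risk measure]
A \emph{risk measure} is a map $\rho\colon\M_c\to\R$ that is monotone, i.e., $F\preceq G$ implies $\rho(F)\le\rho(G)$, and has the constancy property $\rho(\delta_y)=y$ for all $y\in\R$.
\end{definition}

It is convenient to work on the cone $\C$ of nonzero finite measures with compact support, and on its subcone $\C_f$ of finitely supported measures. We extend $\rho$ by $\rho(\mu):=\rho(\mu/\mu(\R))$. We write $\mu\preceq\nu$ if the two measures have equal mass and their normalisations are ordered; such inequalities can be added. Every risk measure satisfies $\min\supp\mu\le\rho(\mu)\le\max\supp\mu$. The \emph{CxLS property} says that $\rho(\mu)=\rho(\nu)$ implies $\rho(\mu+\nu)=\rho(\mu)$. For a function $W$ of two variables we put $W(x,\mu):=\int W(x,y)\,\mu(dy)$.

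\begin{definition}[Elicitability]
A \emph{scoring function} is a map $S\colon\R^2\to[0,\infty)$ that vanishes exactly on the diagonal and such that $S(x,\cdot)$ is integrable under every $F\in\M_c$, for every $x$. It is \emph{lsc} (\emph{convex}) if every $S(\cdot,y)$ is. Set
\[
H(\mu):=\inf_{x\in\R}S(x,\mu),\qquad T(\mu):=\argmin_{x\in\R}S(x,\mu).
\]
We say that $S$ \emph{elicits} $\rho$ if $\rho(F)\in T(F)$ for all $F\in\M_c$, and that it does so \emph{strictly} if $T(F)=\{\rho(F)\}$ for all $F\in\M_c$. A risk measure is \emph{elicitable} if some scoring function elicits it.
\end{definition}

Ties have to be permitted if quantiles are to be covered. The resulting notion is weak, which makes our necessary conditions stronger. These conditions also apply to functionals on larger domains, by restriction to $\M_c$.

If $S$ elicits $\rho$, then $S(-x,-y)$ elicits the risk measure $\mu\mapsto-\rho(\check\mu)$, where $\check\mu$ is the image of $\mu$ under $y\mapsto-y$. We refer to this symmetry as \emph{reflection}. Item (a) of the next lemma is well known; see \cite{FFHR21}.

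\begin{lemma}[The set of minimisers]\label{lem:basic}
Let $S$ elicit the risk measure $\rho$, and let $\mu,\nu\in\C$ and $z\in\R$.
\begin{enumerate}[label=\tn{(\alph*)}]
\item If $T(\mu)\cap T(\nu)\ne\varnothing$, then $T(\mu+\nu)=T(\mu)\cap T(\nu)$. In particular, if $z\in T(\mu)$, then $\rho(\mu+s\delta_z)=z$ for all $s>0$.
\item If $z\in T(\mu+s_n\nu)$ for a sequence $s_n\downarrow0$, then $z\in T(\mu)$.
\item $T(\mu)=\{z\mid\rho(\mu+s\delta_z)=z\text{ for all }s>0\}$. Hence $T$ is the same for all scoring functions eliciting $\rho$.
\item $T(\mu)\subseteq[\min\supp\mu,\max\supp\mu]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $S(x,\mu+\nu)\ge H(\mu)+H(\nu)$, with equality if and only if $x\in T(\mu)\cap T(\nu)$. As $T(\delta_z)=\{z\}$, this proves (a). For (b), let $n\to\infty$ in $S(z,\mu+s_n\nu)\le S(x,\mu+s_n\nu)$. Item (c) combines (a) and (b).

For (d), suppose that $z\in T(\mu)$ exceeds $b:=\max\supp\mu$. For all $s>0$,
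\[
z=\rho(\mu+s\delta_z)\le\rho\big(\mu(\R)\delta_b+s\delta_z\big)\le z .
\]
By (c), $z\in T(\delta_b)=\{b\}$, which is absurd. The lower bound follows by reflection.
\end{proof}

An arbitrary score need not have closed sets of minimisers. Monotonicity of $\rho$ nevertheless forces their extreme points to be attained.

\begin{lemma}[Extreme minimisers]\label{lem:tarski}
Let $S$ elicit the risk measure $\rho$. Then each $T(\mu)$ has a smallest element $\rho^-(\mu)$ and a largest element $\rho^+(\mu)$, given by
\begin{equation}\label{eq:extreme}
\begin{split}
\rho^-(\mu)&=\min\{z\mid\rho(\mu+s\delta_z)\le z\text{ for all }s>0\},\\
\rho^+(\mu)&=\max\{z\mid\rho(\mu+s\delta_z)\ge z\text{ for all }s>0\}.
\end{split}
\end{equation}
Both $\rho^-$ and $\rho^+$ are risk measures with the CxLS property.
\end{lemma}

\begin{proof}
By reflection it is enough to treat $\rho^+$. The maps $g_s(z):=\rho(\mu+s\delta_z)$ are increasing in $z$. By Lemma~\ref{lem:basic}(a), a fixed point of $g_s$ is also a fixed point of $g_{s'}$ for every $s'>s$. Put
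\[
b:=\max\supp\mu,\qquad Z:=\{z\mid g_s(z)\ge z\text{ for all }s>0\}.
\]
Then $T(\mu)\subseteq Z$. A point $z>b$ of $Z$ would be fixed by every $g_s$, contrary to Lemma~\ref{lem:basic}(c) and (d). So $z^*:=\sup Z\le b$. Moreover $z^*\in Z$, because $g_s(z^*)\ge g_s(z)\ge z$ for all $z\in Z$.

Each $g_{1/n}$ is therefore an increasing self-map of $[z^*,b]$. By the theorem of \cite{T55}, it has a least fixed point $c_n$ in this interval. Since $c_{n+1}$ is also fixed by $g_{1/n}$, the sequence $(c_n)$ increases to some $c\le b$. For $s>0$ and $n\ge1/s$ we have $g_s(c)\ge g_s(c_n)=c_n$. Hence $c\in Z$, which forces $c_n=z^*$ for all $n$. Lemma~\ref{lem:basic}(b) gives $z^*\in T(\mu)$, and so $z^*=\max T(\mu)$.

Monotonicity of $\rho^+$ follows from \eqref{eq:extreme}, constancy from $T(\delta_y)=\{y\}$, and the CxLS property from Lemma~\ref{lem:basic}(a).
\end{proof}

\section{Submodularity}\label{sec:sub}

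A function $S\colon\R^2\to\R$ is \emph{submodular} if
\[
S(x,y)+S(x',y')\le S(x,y')+S(x',y)\qquad\text{whenever }x<x'\text{ and }y<y'.
\]
For a scoring function, this says that matching the higher forecast with the higher outcome never costs more than the opposite matching. The following is the main result of the paper.

\begin{theorem}[Characterisation by submodularity]\label{thm:main}
For an lsc scoring function $S$, the following are equivalent:
\begin{enumerate}[label=\tn{(\alph*)}]
\item $S$ elicits a risk measure.
\item $S$ is submodular.
\end{enumerate}
Hence the risk measures elicited by lsc scoring functions are exactly the monotone selections from the minimisers of submodular lsc scoring functions.
\end{theorem}

The proof needs two lemmas. The first shows that the score grows as the forecast moves away from the outcome. This property is often included in the definition of a scoring function, or derived from continuity of the functional. Here it is automatic.

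\begin{lemma}[Order sensitivity]\label{lem:order}
If an lsc scoring function $S$ elicits a risk measure $\rho$, then $S(\cdot,y)$ is decreasing on $(-\infty,y]$ and increasing on $[y,\infty)$, for every $y\in\R$.
\end{lemma}

\begin{proof}
Put $f:=S(\cdot,y)$. By reflection it suffices to rule out $f(x_0)>f(x_1)$ with $y\le x_0<x_1$. Assume such points exist. Then $x_0>y$, since $f(y)=0$. Let $x$ be the smallest minimiser of the lsc function $f$ on $[x_0,x_1]$. We have $x>x_0$ and $f>f(x)$ on $[x_0,x)$. By lower semicontinuity at $x_0$, there is $\eta>0$ such that
\begin{equation}\label{eq:strict}
f(u)>f(x)\qquad\text{for all }u\in(x_0-\eta,x).
\end{equation}

The set $\{t\ge0\mid x\in T(\delta_x+t\delta_{x_0})\}$ is closed and contains $0$. It is bounded, because its elements satisfy $tS(x,x_0)\le S(x_0,x)$. Let $t_0$ be its maximum and set $\mu:=\delta_x+t_0\delta_{x_0}$.

For $\eps>0$ let $u_\eps:=\rho(\mu+\eps\delta_y)\in[y,x]$. Comparing $u_\eps$ with $x\in T(\mu)$ gives
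\[
S(u_\eps,\mu)+\eps f(u_\eps)\le H(\mu)+\eps f(x).
\]
This has two consequences. First, $f(u_\eps)\le f(x)$. Second, $S(u_\eps,\mu)\to H(\mu)$ as $\eps\downarrow0$. By lower semicontinuity, every cluster point of $u_\eps$ thus lies in $T(\mu)$, which is contained in $[x_0,x]$ by Lemma~\ref{lem:basic}(d). For small $\eps$ we obtain $u_\eps\in(x_0-\eta,x]$, and then $u_\eps=x$ by \eqref{eq:strict}. Monotonicity now yields
\[
x=\rho(\mu+\eps\delta_y)\le\rho(\mu+\eps\delta_{x_0})\le x .
\]
So $x\in T(\delta_x+(t_0+\eps)\delta_{x_0})$, contradicting the choice of $t_0$.
\end{proof}

The second lemma is an envelope formula in the tradition of \cite{S71}. It expresses the regret of an arbitrary forecast $z$ through the values of $\rho$ along a single ray.

\begin{lemma}[The regret identity]\label{lem:regret}
Let an lsc scoring function $S$ elicit a risk measure $\rho$. For all $\mu\in\C_f$ and $z\in\R$, we have $\lim_{t\to\infty}H(\mu+t\delta_z)=S(z,\mu)$ and
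\begin{equation}\label{eq:regret}
S(z,\mu)-H(\mu)=\int_0^\infty S\big(\rho(\mu+t\delta_z),z\big)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Write $r_t:=\rho(\mu+t\delta_z)$ and $h(t):=H(\mu+t\delta_z)$. Then
\[
h(t)=S(r_t,\mu)+tS(r_t,z)\le S(z,\mu),
\]
so $S(r_t,z)\to0$ as $t\to\infty$. The family $(r_t)$ is bounded, and by lower semicontinuity each of its cluster points $r$ satisfies $S(r,z)=0$. Hence $r_t\to z$. Consequently $\liminf_t h(t)\ge\liminf_t S(r_t,\mu)\ge S(z,\mu)$, which proves the first claim.

For $0\le t<t'$, optimality of $r_t$ and $r_{t'}$ gives
\[
(t'-t)\,S(r_{t'},z)\le h(t')-h(t)\le(t'-t)\,S(r_t,z).
\]
Thus $t\mapsto S(r_t,z)$ is decreasing, and summing over partitions shows that $h(t)-h(0)=\int_0^tS(r_u,z)\,du$. Let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) implies (b): Let $S$ elicit $\rho$. Fix $y<y'$ and put $g:=S(\cdot,y')-S(\cdot,y)$. We have to show that $g$ is decreasing.

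Let $z\ge y'$ and $x\le z$. For $s>0$ set
\[
\mu_s:=\delta_y+s\delta_x,\qquad\nu_s:=\delta_{y'}+s\delta_x .
\]
Then $\mu_s\preceq\nu_s$, and both measures are supported in $(-\infty,z]$. Therefore
\[
\rho(\mu_s+t\delta_z)\le\rho(\nu_s+t\delta_z)\le z\qquad\text{for all }t\ge0 .
\]
By Lemma~\ref{lem:order}, $S(\cdot,z)$ is decreasing on $(-\infty,z]$. So the integrand in \eqref{eq:regret} is at least as large for $\mu_s$ as for $\nu_s$, and we get $S(z,\nu_s)-H(\nu_s)\le S(z,\mu_s)-H(\mu_s)$. The terms $sS(z,x)$ cancel, leaving
\[
g(z)\le H(\delta_{y'}+s\delta_x)-H(\delta_y+s\delta_x).
\]
As $s\to\infty$, the right-hand side tends to $g(x)$ by the first claim of Lemma~\ref{lem:regret}. In particular, $g$ is decreasing on $[y',\infty)$.

By reflection, $g$ is decreasing on $(-\infty,y]$. On $[y,y']$ it is the difference of a decreasing and an increasing function, by Lemma~\ref{lem:order}. Hence $g$ is decreasing on $\R$.

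(b) implies (a): This is the argument of \cite{T78}. For $y\le x<x'$, submodularity gives $S(x',y)-S(x,y)\ge S(x',x)>0$, and a symmetric inequality holds to the left of $y$. So $S(\cdot,F)$ increases as the forecast moves away from the convex hull of $\supp F$. It is lsc by Fatou's lemma. Hence $T(F)$ is nonempty and compact.

Let $F\preceq G$, $a:=\min T(F)$ and $b:=\min T(G)$. If $b<a$, the function $S(a,\cdot)-S(b,\cdot)$ is decreasing, so that
\[
S(a,G)-S(b,G)\le S(a,F)-S(b,F)<0 .
\]
This contradicts $b\in T(G)$. Thus $\min T$ is monotone, and it is a risk measure elicited by $S$.
\end{proof}

\begin{remark}[Three atoms suffice]
The proof of necessity evaluates $\rho$ only at distributions with at most three atoms. If an lsc scoring function has a monotone minimiser on these distributions, it therefore has one on all of $\M_c$.
\end{remark}

For continuous scores the theorem can be turned into a list. Let $\Delta:=\{(u,v)\in\R^2\mid u\le v\}$, viewed as the set of compact intervals, and let
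\[
\Delta_{a,b}:=\{(u,v)\mid a\le u\le v\le b\},
\]
which is empty if $a>b$. Call a Borel measure $\kappa$ on $\Delta$ \emph{admissible} if it vanishes on horizontal and vertical lines and $0<\kappa(\Delta_{a,b})<\infty$ whenever $a<b$.

\begin{corollary}[The continuous scores]\label{cor:kappa}
The jointly continuous scoring functions that elicit a risk measure are exactly the functions
\begin{equation}\label{eq:kappa}
S(x,y)=\kappa^+(\Delta_{x,y})+\kappa^-(\Delta_{y,x})
\end{equation}
with admissible $\kappa^+$ and $\kappa^-$. Both measures are uniquely determined by $S$.
\end{corollary}

\begin{proof}
A function of the form \eqref{eq:kappa} is a scoring function, and it is continuous by dominated convergence. It is a mixture of the submodular functions $\ind_{\{x\le u\}}\ind_{\{y\ge v\}}$ and $\ind_{\{y\le u\}}\ind_{\{x\ge v\}}$. So it elicits a risk measure by Theorem~\ref{thm:main}.

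Conversely, let $S$ be continuous and elicit a risk measure, so that it is submodular. The function $\Phi(x,y):=S(x,y)\ind_{\{x\le y\}}$ is continuous. To a rectangle $[x,x']\times[y,y']$ assign the number
\[
\Phi(x,y')+\Phi(x',y)-\Phi(x,y)-\Phi(x',y').
\]
This number is nonnegative for rectangles in $\{x\le y\}$, is zero for rectangles in $\{x\ge y\}$, and equals $S(a,b)$ for a square $[a,b]^2$. It is additive under subdivision, and every rectangle is a finite union of non-overlapping rectangles of these three types. It therefore defines a Lebesgue--Stieltjes measure $\kappa^+$ concentrated on $\Delta$. By continuity, $\kappa^+$ vanishes on horizontal and vertical lines, and $\kappa^+(\Delta_{a,b})=S(a,b)$ for $a\le b$. The same construction applied to $(x,y)\mapsto S(y,x)$ gives $\kappa^-$. Uniqueness holds because \eqref{eq:kappa} determines the measures of rectangles.
\end{proof}

\begin{example}\label{ex:kappa}
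If $\kappa^+$ and $\kappa^-$ are $\tau$ and $1-\tau$ times planar Lebesgue measure, we obtain the $\tau$-expectile. For a measurable $\La\colon\R\to(0,1)$, the measures $\La(t)\,dt$ and $(1-\La(t))\,dt$ on the degenerate intervals $(t,t)$ give the score $S_\La$ in \eqref{eq:SLa}.

Formula \eqref{eq:kappa} resembles the mixture representations of \cite{EGJK16}. Those describe the scores of one given quantile or expectile, whereas in \eqref{eq:kappa} the risk measure varies with the two measures.
\end{example}

\section{Estimating equations and the converse of Osband's theorem}\label{sec:V}

We now single out the elicitable risk measures that solve an estimating equation in the sense of \cite{H64}.

\begin{definition}[$V$-quantiles]
An \emph{identification function} is a map $V\colon\R^2\to\R$ that is decreasing in $x$, increasing in $y$, and satisfies $(y-x)V(x,y)>0$ for $x\ne y$. Put
\[
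Q_V^-(F):=\inf\{x\mid V(x,F)\le0\},\qquad Q_V^+(F):=\inf\{x\mid V(x,F)<0\}.
\]
A risk measure $\rho$ is a \emph{$V$-quantile} if $Q_V^-\le\rho\le Q_V^+$ for some identification function $V$.
\end{definition}

For a decreasing $\La\colon\R\to(0,1)$, the choice $V(x,y)=\La(x)-\ind_{\{y\le x\}}$ gives $Q_V^\pm=Q_\La^\pm$. In general, set
\[
S_V(x,y):=\int_x^yV(t,y)\,dt .
\]
Replacing $V(x,y)$ by its right limit in $x$ changes neither $S_V$ nor $Q_V^\pm$, and makes $V$ jointly Borel. As $V$ is locally bounded, $S_V$ is a convex scoring function, and Fubini's theorem gives $S_V(x',F)-S_V(x,F)=-\int_x^{x'}V(t,F)\,dt$. Hence its sets of minimisers are
\begin{equation}\label{eq:TV}
T(F)=[Q_V^-(F),Q_V^+(F)] .
\end{equation}

\begin{definition}[Betweenness and stability]
A risk measure $\rho$ has the \emph{betweenness} property if
\[
\min\{\rho(\mu),\rho(\nu)\}\le\rho(\mu+\nu)\le\max\{\rho(\mu),\rho(\nu)\},\qquad\mu,\nu\in\C .
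\]
It is \emph{stable} if $\lim_{s\downarrow0}\rho(\delta_x+s\delta_y)=x$ for all $x,y\in\R$.
\end{definition}

Stability asks for continuity only at point masses. Quantiles at levels in $(0,1)$ are stable, while the essential supremum is not.

\begin{theorem}[Elicitability under betweenness]\label{thm:between}
For a risk measure $\rho$ with the betweenness property, the following are equivalent:
\begin{enumerate}[label=\tn{(\alph*)}]
\item $\rho$ is elicitable.
\item $\rho$ is stable.
\item $\rho$ is a $V$-quantile.
\item $\rho$ is elicited by a convex scoring function.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:TV}, (c) implies (d), and (d) trivially implies (a).

(a) implies (b): Let $S$ elicit $\rho$, and suppose that $\rho$ is not stable. After a reflection, there are $a<w<b$ such that the decreasing function $\varphi(s):=\rho(\delta_b+s\delta_a)$ satisfies $\varphi(s)<w$ for all $s>0$. Let $s>0$ be a continuity point of $\varphi$, and put
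\[
x:=\varphi(s),\qquad u:=\sup\{t\ge0\mid\rho(\delta_w+t\delta_a)>x\}.
\]
The set in this supremum is an interval containing $0$, and $u\le s$ because $\rho(\delta_w+s\delta_a)\le x$. We claim that, for every $q>0$,
\[
\mu_q:=(\delta_w+u\delta_a)+q(\delta_b+s\delta_a)\qquad\text{satisfies}\qquad\rho(\mu_q)=x .
\]

Let $0<\eta<s$. Move mass $q\eta$ at $a$ from the second summand to the first. The first summand then has value at most $x$, so betweenness gives $\rho(\mu_q)\le\max\{x,\varphi(s-\eta)\}$. Next, move mass $\min\{u,q\eta\}$ at $a$ in the opposite direction. The first summand then has value above $x$, so $\rho(\mu_q)\ge\min\{x,\varphi(s+\eta)\}$. Letting $\eta\downarrow0$ proves the claim.

By Lemma~\ref{lem:basic}(b), $x\in T(\delta_w+u\delta_a)$, and by definition $x\in T(\delta_b+s\delta_a)$. Comparing $x$ with the forecasts $w$ and $b$, we find $S(x,w)\le uS(w,a)$ and $S(x,b)\le sS(b,a)$. Thus
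\[
H(\delta_w+\delta_b)\le s\big(S(w,a)+S(b,a)\big).
\]
Since $\varphi$ has arbitrarily small continuity points, $H(\delta_w+\delta_b)=0$. This is impossible, as the infimum is attained and no forecast equals both $w$ and $b$.

(b) implies (c): We proceed in two steps.

\textsc{Step 1:} For each $x\in\R$ there is an increasing function $W_x$, negative on $(-\infty,x)$ and positive on $(x,\infty)$, such that for all $\mu\in\C$
\begin{equation}\label{eq:W}
\rho(\mu)\le x\ \implies\ \int W_x\,d\mu\le0,\qquad\qquad\rho(\mu)>x\ \implies\ \int W_x\,d\mu\ge0 .
\end{equation}

By betweenness, $N:=\{\mu\in\C_f\mid\rho(\mu)\le x\}$ and $P:=\C_f\setminus N$ are closed under addition. Let $\mu\in\C_f$. By stability and monotonicity, for large $t$ the measure $\mu+t\delta_y$ lies in $N$ if $y<x$, and in $P$ if $y>x$. Fix $a<x<b$ and define
\[
\alpha(\mu):=\sup\{s\ge0\mid\mu+s\delta_a\in P\}<\infty,\qquad\mu\in P .
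\]
The measure $\mu+s\delta_a$ lies in $P$ if $s=0$ or $s<\alpha(\mu)$, and in $N$ if $s>\alpha(\mu)$. Since $P$ and $N$ are both closed under addition, $\alpha$ is additive, and it is positively homogeneous. Every $\mu\in\C_f$ equals $(\mu+t\delta_b)-t\delta_b$, so $P-P$ is the space of all finitely supported signed measures. Thus $\alpha$ extends to a linear functional on this space, which we write as $\mu\mapsto\int W_x\,d\mu$.

This functional is nonnegative on $P$. If $\nu\in N$ and $\nu+t\delta_b\in P$, then $\alpha(\nu+t\delta_b)\le\alpha(t\delta_b)$, so it is nonpositive on $N$. This is \eqref{eq:W} on $\C_f$. For $y>x$, stability gives $W_x(y)=\alpha(\delta_y)>0$. For $y<x$, we have $\delta_b+t\delta_y\in N$ for large $t$, whence $W_x(y)<0$. For $y<y'$ and large $t$, monotonicity gives $\alpha(\delta_y+t\delta_b)\le\alpha(\delta_{y'}+t\delta_b)$, so $W_x$ is increasing.

Now let $F\in\M_c$. Put $q_0:=\min\supp F$, and let $q_i$ be the left quantile of $F$ at level $i/n$ for $1\le i\le n$. Then
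\[
F_n^-:=\frac1n\sum_{i=0}^{n-1}\delta_{q_i}\ \preceq\ F\ \preceq\ \frac1n\sum_{i=1}^{n}\delta_{q_i}=:F_n^+ .
\]
The integrals of $W_x$ under $F_n^-$ and $F_n^+$ enclose $\int W_x\,dF$ and differ by $O(1/n)$. If $\rho(F)\le x$, then $F_n^-\in N$, and if $\rho(F)>x$, then $F_n^+\in P$. Letting $n\to\infty$ proves \eqref{eq:W} in general.

\textsc{Step 2:} There are constants $k(x)>0$ such that $x\mapsto k(x)W_x(y)$ is decreasing for every $y$.

Let $x<x'$, and take $y,z$ with $W_x(y)<0<W_x(z)$. For $0<\theta<1$, the integral of $W_x$ under $\delta_y/|W_x(y)|+\theta\delta_z/W_x(z)$ is negative. By \eqref{eq:W}, this measure has value at most $x$, so the integral of $W_{x'}$ under it is nonpositive. Letting $\theta\uparrow1$ gives
\[
W_{x'}(z)/W_x(z)\le W_{x'}(y)/W_x(y).
\]
Choose $\lambda$ between the supremum of the left-hand side and the infimum of the right-hand side. Taking $z>x'$ shows that $\lambda>0$. We obtain $W_{x'}\le\lambda W_x$ wherever $W_x\neq0$. The only possible zero of $W_x$ is $x$, where $W_{x'}$ is negative, so the inequality holds everywhere.

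By multiplying such constants for consecutive points, we can satisfy the constraints
\[
k(0)=1,\qquad k(x')W_{x'}\le k(x)W_x\quad\text{for }x<x',
\]
on any finite subset of $\R$ containing $0$. The constraint linking $x$ with $0$, evaluated at one point above both and at one point below both, confines $k(x)$ to a compact subinterval of $(0,\infty)$ that depends only on $x$. All constraints are closed, so Tychonoff's theorem gives a solution on $\R$.

The function $V(x,y):=k(x)W_x(y)$ is an identification function, and \eqref{eq:W} yields $Q_V^-\le\rho\le Q_V^+$.
\end{proof}

Step 1 is a variant of the separation arguments in \cite{D86}, \cite{W06} and \cite{BP24a}. A rescaling as in Step 2 is obtained by \cite{BP24b} under differentiability assumptions, and by \cite{FF18} for finite outcome spaces.

We can now say which of the risk measures in Theorem~\ref{thm:main} are $V$-quantiles, and give the converse of Osband's theorem for unique minimisers. Part (b) is the counterpart for risk measures of the theorems of \cite{LPS08} and \cite{SPWZ14}. It needs no dominating measure and allows locally constant functionals. We call $\rho$ \emph{mixture continuous} if $\lambda\mapsto\rho(\lambda F+(1-\lambda)G)$ is continuous on $[0,1]$ for all $F,G\in\M_c$.

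\begin{theorem}[Intervals of minimisers and unique minimisers]\label{thm:osband}
Let $\rho$ be a risk measure.
\begin{enumerate}[label=\tn{(\alph*)}]
\item $\rho$ is a $V$-quantile if and only if it is elicited by an lsc scoring function and every $T(F)$ is an interval.
\item $\rho$ is strictly elicited by an lsc scoring function if and only if it is mixture continuous and has the CxLS property.
\end{enumerate}
\end{theorem}

\begin{proof}
For statement (a), necessity is \eqref{eq:TV}. Conversely, let an lsc score $S$ elicit $\rho$, and let every $T(\mu)$ be an interval. Fix $\mu\in\C$ and $x<x'\le\rho^-(\mu)$, and put
\[
t_0:=\sup\{t\ge0\mid\rho^+(\mu+t\delta_x)\ge x'\}.
\]
By Lemma~\ref{lem:order}, every $t$ in this set satisfies $tS(x',x)\le S(x,\mu)$, so $t_0<\infty$. By lower semicontinuity, a limit of minimisers for $\mu+t_n\delta_x$ with $t_n\to t_0$ is a minimiser for $\mu+t_0\delta_x$. Hence $T(\mu+t_0\delta_x)$ meets both $[x',\infty)$ and $(-\infty,x']$. Being an interval, it contains $x'$, and so
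\[
S(x',\mu)+t_0S(x',x)\le S(x,\mu).
\]
It follows that $S(x',\mu)<S(x,\mu)$. Indeed, this is clear if $t_0>0$, and if $t_0=0$, then $x'\in T(\mu)$ while $x\notin T(\mu)$.

Together with the reflected statement, this shows that $S(\cdot,\mu)$ is strictly decreasing on $(-\infty,\rho^-(\mu)]$ and increasing on $[\rho^-(\mu),\infty)$. Adding two such functions, we see that $\rho^-$ has the betweenness property. By Theorem~\ref{thm:between}, $\rho^-$ is a $V$-quantile. Both $S$ and $S_V$ elicit $\rho^-$, so Lemma~\ref{lem:basic}(c) and \eqref{eq:TV} give $\rho(F)\in T(F)=[Q_V^-(F),Q_V^+(F)]$.

For statement (b), suppose first that an lsc score strictly elicits $\rho$. The CxLS property follows from Lemma~\ref{lem:basic}(a). By statement (a) and \eqref{eq:TV}, $\rho=Q_V^-=Q_V^+$. For $x<\rho(F)<x'$ we thus have $V(x,F)>0>V(x',F)$. These inequalities persist when $F$ is moved slightly along a segment, which gives mixture continuity.

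Conversely, let $\rho$ be mixture continuous with the CxLS property. If betweenness failed on a segment, the intermediate value theorem would give two points of the segment with a common value and a point between them with a different value. This is excluded by the CxLS property. Stability is immediate, so $\rho$ is a $V$-quantile by Theorem~\ref{thm:between}.

Suppose that $Q_V^-(F)<x<x'<Q_V^+(F)$ for some $F$. Then $V(x,F)=V(x',F)=0$. For $a<x$, $b>x'$ and all $s>0$, we get $\rho(F+s\delta_a)\le x$ and $\rho(F+s\delta_b)\ge x'$. This contradicts mixture continuity. So $Q_V^-=Q_V^+$, and $S_V$ elicits $\rho$ strictly.
\end{proof}

\begin{remark}[A median representation]
By \cite[Corollary 7.3]{BL26}, where the result is credited to a communication of R.~Wang, a Lambda-quantile with decreasing $\La$ is a classical quantile of a mixture. There is an analogue for every identification function $V$, which we take right-continuous in $x$. Fix $a<b$ and choose $c>0$ with $c|V|<\frac12$ on $[a,b]^2$. For $y\in[a,b]$, define the distribution function
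\[
K_y:=\big(\tfrac12-cV(\cdot,y)\big)\ind_{[a,b)}+\ind_{[b,\infty)} .
\]
Then $K_y$ is $\preceq$-increasing in $y$. For $F$ supported in $[a,b]$, the numbers $Q_V^\pm(F)$ are the left and right medians of $\int K_y\,dF(y)$. On bounded ranges, these are thus medians taken after a fixed monotone randomisation of the outcome.
\end{remark}

\section{Monetary and cash-subadditive risk measures}\label{sec:monetary}

Let $\mu^m$ be the image of $\mu$ under $y\mapsto y+m$. A risk measure is \emph{monetary} if $\rho(\mu^m)=\rho(\mu)+m$ for all $m\in\R$. Following \cite{ER09}, it is \emph{cash-subadditive} if $\rho(\mu^m)\le\rho(\mu)+m$ for all $m\ge0$. In this section the scoring functions are arbitrary, and nothing is assumed about closedness of acceptance sets.

\begin{theorem}[The monetary and cash-subadditive cases]\label{thm:monetary}
Let $\rho$ be a cash-subadditive risk measure.
\begin{enumerate}[label=\tn{(\alph*)}]
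\item $\rho$ is elicitable if and only if it is a $V$-quantile. If $\rho$ has the CxLS property, this is also equivalent to stability.
\item If $\rho$ is monetary, it is elicitable if and only if there is an increasing $\ell\colon\R\to\R$, with $u\ell(u)>0$ for $u\ne0$, such that for all $F\in\M_c$
\[
\inf\Big\{x\,\Big|\int\ell(y-x)\,dF(y)\le0\Big\}\le\rho(F)\le\inf\Big\{x\,\Big|\int\ell(y-x)\,dF(y)<0\Big\}.
\]
\item A risk measure as in \tn{(b)} is strictly elicited by some scoring function if and only if $\ell$ is strictly increasing on at least one of the half-lines $(-\infty,0)$ and $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first note that a cash-subadditive risk measure $\sigma$ with the CxLS property has the betweenness property; the argument is the usual one for monetary risk measures. The map $m\mapsto\sigma(\mu^m)$ is increasing, $1$-Lipschitz and onto $\R$. If $\sigma(\mu)\le\sigma(\nu)$, choose $m\ge0$ with $\sigma(\mu^m)=\sigma(\nu)$. Then $\sigma(\mu+\nu)\le\sigma(\mu^m+\nu)=\sigma(\nu)$. Shifting $\nu$ downwards gives the lower bound in the same way. With Theorem~\ref{thm:between}, this proves the second claim in (a).

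Every $V$-quantile is elicitable by \eqref{eq:TV}. Conversely, let $S$ elicit $\rho$. By Lemma~\ref{lem:tarski}, $\rho^-$ is a risk measure with the CxLS property, and $S$ elicits it. For $z:=\rho^-(\mu)$, $m\ge0$ and $s>0$,
\[
\rho(\mu^m+s\delta_{z+m})\le\rho(\mu+s\delta_z)+m=z+m .
\]
By \eqref{eq:extreme}, $\rho^-$ is cash-subadditive. It therefore has the betweenness property, and it is a $V$-quantile by Theorem~\ref{thm:between}. Lemma~\ref{lem:basic}(c) and \eqref{eq:TV} now give $Q_V^-\le\rho\le Q_V^+$, which proves (a).

For (b), sufficiency is \eqref{eq:TV} with $V(x,y)=\ell(y-x)$. If $\rho$ is monetary and elicitable, then $\rho^-$ is monetary by \eqref{eq:extreme}. Let $\ell:=W_0$ be the function given for $\rho^-$ by Step 1 in the proof of Theorem~\ref{thm:between}. By translation, \eqref{eq:W} holds for $\rho^-$ with $W_x(y)=\ell(y-x)$ for every $x$. So we may take $V(x,y)=\ell(y-x)$ in the previous paragraph.

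For (c), by Lemma~\ref{lem:basic}(c) and \eqref{eq:TV} we must decide whether $x\mapsto\int\ell(y-x)\,dF(y)$ can vanish on a nondegenerate interval. If $\ell$ is constant on an open interval in each half-line, this happens for a suitable two-point distribution. Now let $\ell$ be strictly increasing on $(0,\infty)$, and suppose that the integral vanishes at $x$ and at $x'>x$. Then $\ell(y-x)=\ell(y-x')$ for $F$-almost every $y$. This equality fails for every $y>x$, so $F$ is supported in $(-\infty,x]$. But then the integral at $x'$ is negative, a contradiction. The other half-line is symmetric.
\end{proof}

\section{Elicitability of Lambda-quantiles}\label{sec:La}

Let $\La\colon\R\to(0,1)$ be any function, so that $Q_\La^-$ and $Q_\La^+$ are risk measures. We use its right lsc envelope
\[
\La_*(x):=\sup_{c>x}\ \inf_{[x,c)}\La .
\]
It satisfies $\La_*\le\La$, with equality everywhere if and only if $\La$ is right lsc, that is, $\La(x)\le\liminf_{z\downarrow x}\La(z)$ for all $x$.

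\begin{theorem}[The elicitable Lambda-quantiles]\label{thm:Lambda}
The following are equivalent:
\begin{enumerate}[label=\tn{(\alph*)}]
\item $Q_\La^-$ is elicitable.
\item $Q_\La^+$ is elicitable.
\item $\La_*$ is positive and decreasing.
\end{enumerate}
In particular, if $\La$ is right lsc, its Lambda-quantiles are elicitable if and only if $\La$ is decreasing.
\end{theorem}

\begin{proof}
If $F(x)>\La_*(x)$, then every interval $[x,c)$ contains a point $z$ with $\La(z)<F(x)\le F(z)$. Together with $\La_*\le\La$, this gives
\begin{equation}\label{eq:sandwich}
Q_{\La_*}^-\le Q_\La^-\le Q_\La^+\le Q_{\La_*}^+ .
\end{equation}

(c) implies (a) and (b): By \eqref{eq:sandwich}, both Lambda-quantiles are $V$-quantiles for the identification function $V(x,y)=\La_*(x)-\ind_{\{y\le x\}}$.

(a) or (b) implies (c): Let $\rho$ be one of the two Lambda-quantiles, and let $S$ elicit it. If $\La_*(x)=0$, then \eqref{eq:sandwich} gives $\rho(\delta_{x+1}+s\delta_x)=x$ for all $s>0$. This would mean $x\in T(\delta_{x+1})$, so $\La_*$ is positive.

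Let $a<b$ and $m:=\inf_{[a,b)}\La<1$. As $m\le\La_*(a)$, it is enough to show that $\La_*(b)\le m$. If not, there are $c>b$ and $\lambda_0\in(0,1)$ with $m+\lambda_0<\inf_{[b,c)}\La$. For $p,\lambda\in[0,1]$, put
\[
F_{p,\lambda}:=p\delta_a+(1-p)\big(\lambda\delta_b+(1-\lambda)\delta_c\big).
\]

If $p>m$, then $p>\La$ somewhere on $[a,b)$, so $\rho(F_{p,\lambda})$ does not depend on $\lambda$. Hence $\lambda\mapsto H(F_{p,\lambda})$ is affine. For fixed $\lambda$, the map $p\mapsto H(F_{p,\lambda})$ is a finite infimum of affine functions in the sense that its values are real. It is thus concave and upper semicontinuous on $[0,1]$, and hence continuous. Consequently $\lambda\mapsto H(F_{m,\lambda})$ is affine as well.

If $p<m$ or $p=0$, then $F_{p,\lambda_0}<\La$ on $(-\infty,c)$, so $\rho(F_{p,\lambda_0})=c$. Letting $p\uparrow m$ if $m>0$, we obtain $c\in T(F_{m,\lambda_0})$.

The function $\lambda\mapsto S(c,F_{m,\lambda})-H(F_{m,\lambda})$ is therefore affine, nonnegative, and zero at the interior point $\lambda_0$. It must vanish at $\lambda=1$. Thus $c\in T(m\delta_a+(1-m)\delta_b)$, contradicting Lemma~\ref{lem:basic}(d).
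\end{proof}

By \cite[Proposition 6.1]{BL26}, $Q_\La^-$ has the CxLS property for every right lsc $\La$. Each such $\La\colon\R\to(0,1)$ that is not decreasing thus gives a risk measure with convex level sets that is not elicitable. We return to the simplest instance.

\begin{example}[Two levels]\label{ex:two}
Let $\La$ be as in \eqref{eq:two}. Then $Q_\La^-$ is stable and has the CxLS property, but it is not elicitable. So betweenness cannot be weakened to the CxLS property in Theorem~\ref{thm:between}.

By Example~\ref{ex:kappa}, the score $S_\La$ does elicit a risk measure on all of $\M_c$, namely the smallest minimiser of
\[
x\mapsto\int_0^x\big(F(t)-\La(t)\big)\,dt .
\]
This functional agrees with the Lambda-quantile when $F$ crosses $\La$ once, as in \cite[Theorem 6.7]{BL26}. When there are several crossings, it chooses among them by comparing the areas enclosed between $F$ and $\La$. For $F=\frac12(\delta_{-1}+\delta_1)$, the integrand equals $\frac16$ on $[-1,0)$ and $-\frac16$ on $[0,1)$, so $T(F)=\{-1,1\}$. By Lemma~\ref{lem:basic}(c), every score eliciting this risk measure has the same two minimisers. It therefore has no convex score and is not a $V$-quantile. In particular, the class in Theorem~\ref{thm:main} is strictly larger than the class of $V$-quantiles.
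\end{example}

\section{Conclusions and open directions}\label{sec:concl}

For lsc scores, the property that separates risk measures from other elicitable functionals is submodularity. Estimating equations appear when the minimisers form intervals. Cash subadditivity forces this to happen, which explains why the larger class is not seen in the theory of monetary risk measures. Table~\ref{tab} gathers the characterisations.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.26\textwidth}p{0.19\textwidth}p{0.31\textwidth}l@{}}
\toprule
\textbf{Risk measure}&\textbf{Score}&\textbf{Exact condition}&\textbf{Result}\\
\midrule
arbitrary&lsc&the score is submodular&Thm.~\ref{thm:main}\\
arbitrary&jointly continuous&the score has the form \eqref{eq:kappa}&Cor.~\ref{cor:kappa}\\
arbitrary&lsc, intervals of minimisers&$V$-quantile&Thm.~\ref{thm:osband}(a)\\
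arbitrary&lsc, unique minimisers&CxLS and mixture continuity&Thm.~\ref{thm:osband}(b)\\
betweenness&arbitrary&stability&Thm.~\ref{thm:between}\\
cash-subadditive&arbitrary&$V$-quantile&Thm.~\ref{thm:monetary}(a)\\
monetary&arbitrary&between two versions of a shortfall&Thm.~\ref{thm:monetary}(b)\\
Lambda-quantile&arbitrary&$\La_*$ positive and decreasing&Thm.~\ref{thm:Lambda}\\
\bottomrule
\end{tabular}
\caption{Necessary and sufficient conditions for elicitability.}
\label{tab}
\end{table}

Two questions are left open. Theorem~\ref{thm:main} assumes that the score is lsc. We have removed this assumption for risk measures with the betweenness property, for cash-subadditive risk measures and for Lambda-quantiles, but we have not decided whether every elicitable risk measure has an lsc score. Moreover, outside these classes and the case of unique minimisers, our description is in terms of the score. It would be useful to have axioms on $\rho$ alone that cover risk measures such as the one in Example~\ref{ex:two}.

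\end{document}
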